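\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the inverse Furstenberg correspondence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the inverse of Furstenberg's correspondence principle, due to Rodríguez Martín \cite{RM} and to Farhangi and Tucker-Drob \cite{FT}. Both of their proofs depend on congruent tilings of amenable groups by F{\o}lner sets. Here the required sequence is instead a limit of minimizers of a sum of squares. The argument uses no F{\o}lner tilings and no ergodic theorem, and it applies directly to any F{\o}lner sequence in a countably infinite cancellative semigroup.
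\end{abstract}

\section{Introduction}

The purpose of this article is to prove by elementary means that the statistics of any measure preserving action of a countably infinite, cancellative, amenable semigroup can be reproduced by a single subset of the semigroup, along any F{\o}lner sequence given in advance.

We begin with the setting.

\begin{definition}
A semigroup $S$ is \emph{cancellative} if the maps $g\mapsto sg$ and $g\mapsto gs$ are injective for every $s\in S$. Nonempty finite sets $F_N\subseteq S$, $N\in\mathbb{N}$, form a (left) \emph{F{\o}lner sequence} $F$ if $|sF_N\Delta F_N|/|F_N|\to0$ for every $s\in S$. For $A\subseteq S$ we write
\begin{equation*}
s^{-1}A=\{g\in S;\ sg\in A\},\qquad d_F(A)=\lim_{N\to\infty}\frac{|A\cap F_N|}{|F_N|},
\end{equation*}
the latter provided that the limit exists.
\end{definition}

A \emph{measure preserving system} (m.p.s.) $(X,\mathcal{B},\mu,(T_s)_{s\in S})$ consists of an arbitrary probability space and measure preserving maps $T_s:X\to X$ with $T_sT_t=T_{st}$. If $S$ is a group, its identity $e$ acts trivially.

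Furstenberg's correspondence principle, which originates in \cite{Fu}, starts from a subset $A$ of an amenable group. It produces a m.p.s. and a measurable set whose translates intersect with the same frequencies as the translates of $A$. The following theorem goes in the opposite direction.

\begin{theorem}[Inverse Furstenberg correspondence principle, {\cite[Theorem 1.6]{RM}}]\label{IFC}
Suppose that $F$ is a F{\o}lner sequence in a countably infinite group $G$, that $(X,\mathcal{B},\mu,(T_g)_{g\in G})$ is a m.p.s. and that $B\in\mathcal{B}$. Then some $A\subseteq G$ satisfies
\begin{equation*}
d_F(h_1A\cap\dots\cap h_kA)=\mu(T_{h_1}B\cap\dots\cap T_{h_k}B)
\end{equation*}
for all $k\in\mathbb{N}$ and $h_1,\dots,h_k\in G$.
\end{theorem}

In \cite{RM} this result is extended to functions with values in a compact subset of $\mathbb{C}$ (Theorem 2.7 there) and to cancellative semigroups (Theorem 3.20 there). We prove both extensions at once, in the following form.

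\begin{theorem}\label{Main}
Suppose that $F$ is a F{\o}lner sequence in a countably infinite cancellative semigroup $S$, that $(X,\mathcal{B},\mu,(T_s)_{s\in S})$ is a m.p.s. and that $f$ is a measurable map from $X$ to a compact metric space $D$. Then there is $z=(z_g)_{g\in S}\in D^S$ such that
\begin{equation}\label{MainEq}
\lim_{N\to\infty}\frac{1}{|F_N|}\sum_{g\in F_N}p(z_{h_1g},\dots,z_{h_kg})=\int_Xp(f(T_{h_1}x),\dots,f(T_{h_k}x))\,d\mu(x)
\end{equation}
for all $k\in\mathbb{N}$, $h_1,\dots,h_k\in S$ and continuous $p:D^k\to\mathbb{C}$.
\end{theorem}

\begin{remark}
For $S=\mathbb{N}$ and $F_N=\{1,\dots,N\}$, the statement for sets amounts to the existence of generic points in the full shift. This goes back to Colebrook \cite{Co} and Sigmund \cite{Si}; see also Avigad \cite{Av}, and Fish and Skinner \cite{FS}, who applied it to a question of Moreira \cite{Mo}. Bergelson and Ferré Moragues \cite[Theorem 5.1]{BF} treated ergodic actions of amenable groups along a subsequence of $F$. Bergelson, Downarowicz and Misiurewicz \cite{BDM} constructed normal sets along arbitrary F{\o}lner sequences, which is the case of the uniform Bernoulli measure. The existence of $F$-generic points for all invariant measures of the full shift is also remarked on in \cite{BDV}.

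The two proofs of Theorem \ref{IFC} that we know are those of \cite{RM} and \cite{FT}. Both invoke the congruent tilings of Downarowicz, Huczek and Zhang \cite[Theorem 5.2]{DHZ}, which are built on the quasi-tilings of Ornstein and Weiss \cite{OW}, and both assemble the sequence tile by tile. To reach semigroups, \cite{RM} also embeds $S$ in a group and quotes a theorem extending the action to that group. We need none of these results. (The paper \cite{FT} also considers Reiter sequences and some unbounded functions, which we do not discuss.)
\end{remark}

Our proof runs as follows. We cut $S$ into finite cells whose sizes tend to infinity, so that each $F_N$ is almost a union of cells. The cells need not have any invariance, which is why they are easy to find. We then choose $z$ to minimize the sum over cells of the squared error in \eqref{MainEq}, weighted by the size of the cell. Overwriting $z$ on one set $Kc$ with a piece of a random orbit cannot lower this sum. Averaging the resulting inequality over $c$ shows that the error along $F_N$ is small. Since only one set $Kc$ is altered at a time, overlaps between these sets do not matter, and nothing has to be tiled.

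\begin{remark}
The individual devices are not new. Comparing a minimizer with its local modifications is the usual way to study ground states of lattice systems. Matching moments by minimizing a squared error, using the fact that a random sample gives a descent direction, underlies herding \cite{We} and its interpretation \cite{BLO} as the Frank--Wolfe method \cite{FW}. Cells around a maximal separated set are standard; they serve in \cite{ABT} to prescribe the density of a single symbol. Our Lemma \ref{Cells} plays the role of \cite[Lemma 3.13]{RM}, where the cells are F{\o}lner tiles. We have not seen these devices combined to prove Theorem \ref{IFC}.
\end{remark}

The article is organized in two further sections. In Section \ref{SecCons} we read off Theorem \ref{IFC} and the other forms of the principle in \cite{RM} from Theorem \ref{Main}. Section \ref{SecProof}, which does not depend on Section \ref{SecCons}, contains the whole proof of Theorem \ref{Main}.

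\section{Some consequences of the general theorem}\label{SecCons}

For a subset $E$ of $S$ or of $X$, let $E^1=E$ and let $E^0$ be its complement.

\begin{cor}[cf. {\cite[Theorems 3.14 and 3.20]{RM}}]\label{Sets}
Let $S$, $F$ and the m.p.s. be as in Theorem \ref{Main}, and let $B\in\mathcal{B}$. There is $A\subseteq S$ such that, for all $k\in\mathbb{N}$, $h_1,\dots,h_k\in S$ and $\omega\in\{0,1\}^k$,
\begin{equation*}
d_F\left(\bigcap_{i=1}^kh_i^{-1}A^{\omega_i}\right)=\mu\left(\bigcap_{i=1}^kT_{h_i}^{-1}B^{\omega_i}\right).
\end{equation*}
\end{cor}

\begin{proof}
Apply Theorem \ref{Main} with $D=\{0,1\}$ and $f=1_B$. Put $A=\{g;\ z_g=1\}$, and let $p$ in \eqref{MainEq} be the indicator function of the point $\omega$.
\end{proof}

Theorem \ref{IFC} follows by taking every $\omega_i=1$ and replacing $h_i$ by $h_i^{-1}$. Taking every $\omega_i=0$ and passing to complements gives the version for unions, \cite[Theorem 3.15]{RM}.

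The applications to van der Corput sets in \cite{RM} use a finitistic criterion as well, and it too follows from Theorem \ref{Main}. For a group $G$, let $R_gz=(z_{ag})_{a\in G}$ denote the shift action on $D^G$.

\begin{prop}[cf. {\cite[Proposition 3.1]{RM}}]
Let $F$ be a F{\o}lner sequence in a countably infinite group $G$, and let $D$ be a compact metric space. For $l\in\mathbb{N}$, let $\gamma_l\in\mathbb{C}$ and let $P_l:D^G\to\mathbb{C}$ be a continuous function of finitely many coordinates. The following are equivalent.
\begin{enumerate}
\item Some $z\in D^G$ satisfies $\frac{1}{|F_N|}\sum_{g\in F_N}P_l(R_gz)\to\gamma_l$ for every $l$.
\item Some m.p.s. and measurable $f:X\to D$ satisfy $\int_XP_l\big((f(T_ax))_{a\in G}\big)\,d\mu=\gamma_l$ for every $l$.
\item For every nonempty finite $A\subseteq G$, $L\in\mathbb{N}$ and $\delta>0$, there are finitely many $z^1,\dots,z^m\in D^G$ with
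\begin{equation*}
\left|\gamma_l-\frac{1}{m|A|}\sum_{j=1}^m\sum_{a\in A}P_l(R_az^j)\right|<\delta\qquad(1\leq l\leq L).
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{Main} gives $2\Rightarrow1$. For $1\Rightarrow3$, take the points $R_cz$, $c\in F_N$, with $N$ large. This works because, for each $a\in A$, the average of $P_l(R_gz)$ over $g\in aF_N$ tends to $\gamma_l$. For $3\Rightarrow2$, use condition 3 with $A=F_N$, $L=N$ and $\delta=1/N$, and let $\nu_N$ be the average of the Dirac measures at the points $R_az^j$. A weak$^*$ limit point $\nu$ of $(\nu_N)$ is shift invariant by the F{\o}lner property, and $\int P_l\,d\nu=\gamma_l$ for every $l$. So condition 2 holds for the shift on $(D^G,\nu)$ and $f(z)=z_e$.
\end{proof}

\section{Ces\`aro averages with prescribed limits}\label{SecProof}

Throughout this section $S=\{s_1,s_2,\dots\}$ is a cancellative semigroup, listed without repetitions, and $F$ is a F{\o}lner sequence in $S$. We obtain Theorem \ref{Main} from the following normalized statement.

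\begin{prop}\label{Tech}
There are numbers $\delta_N\to0$, depending only on $F$ and the enumeration of $S$, with the following property. Let the m.p.s. and $f:X\to D$ be as in Theorem \ref{Main}. For $l\in\mathbb{N}$, let $p_l:D^l\to[-2^{-l},2^{-l}]$ be continuous and satisfy
\begin{equation}\label{MeanZero}
\int_Xp_l(f(T_{s_1}x),\dots,f(T_{s_l}x))\,d\mu(x)=0.
\end{equation}
Then there is $z\in D^S$ such that
\begin{equation*}
\left|\frac{1}{|F_N|}\sum_{g\in F_N}p_l(z_{s_1g},\dots,z_{s_lg})\right|\leq\delta_N\qquad\text{for all }l,N\in\mathbb{N}.
\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{Main} from Proposition \ref{Tech}]
Adding dummy variables to $p$, we see that it suffices to prove \eqref{MainEq} when $(h_1,\dots,h_k)=(s_1,\dots,s_k)$. By linearity and uniform approximation, we may also restrict $p$ to a countable dense subset of $C(D^k,\mathbb{R})$. Assign distinct indices $l\geq k$ to these countably many pairs $(k,p)$, and set
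\begin{equation*}
p_l(t_1,\dots,t_l)=\frac{p(t_1,\dots,t_k)-\int_Xp(f(T_{s_1}x),\dots,f(T_{s_k}x))\,d\mu}{2^l(1+2\|p\|_\infty)}.
\end{equation*}
Put $p_l=0$ for the unused indices and apply Proposition \ref{Tech}.
\end{proof}

We record three simple facts. First, for finite $E\subseteq S$ and $s\in S$, the injection $g\mapsto sg$ sends $s^{-1}E\Delta E$ into $sE\Delta E$, so
\begin{equation}\label{Inv}
|s^{-1}E\Delta E|\leq|sE\Delta E|.
\end{equation}
Second, adding $o(|F_N|)$ points to each $F_N$ leaves a F{\o}lner sequence. Third, $|F_N|\to\infty$, because for each $k$ we have $k\leq|s_1F_N\cup\dots\cup s_kF_N|\leq(1+o(1))|F_N|$.

The first of our two lemmas provides the cells. For $S=\mathbb{N}$ and $F_N=\{1,\dots,N\}$, one could take the intervals between consecutive squares.

\begin{lemma}\label{Cells}
There is a partition of $S$ into finite sets, called \emph{cells}, with the following property. If $F_N^*$ is the union of the cells that meet $F_N$, and $n_N$ is the number of these cells, then
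\begin{equation*}
|F_N^*|/|F_N|\to1\qquad\text{and}\qquad n_N/|F_N^*|\to0.
\end{equation*}
\end{lemma}

\begin{proof}
For all $g\in S$ and $i\in\mathbb{N}$, join $g$ to $s_ig$ by an undirected edge of \emph{type} $i$. Each point lies on at most two edges of each type. Let
\begin{equation*}
U_k(E)=E\cup\bigcup_{i\leq k}(s_iE\cup s_i^{-1}E)
\end{equation*}
be the neighborhood of $E$ along edges of type at most $k$. By \eqref{Inv}, $U_k$ enlarges the sets of any F{\o}lner sequence by a factor $1+o(1)$, and so yields another F{\o}lner sequence. Applying it four times, we get $|U_k^4(F_N)|/|F_N|\to1$ for each fixed $k$. Choose $k_N\to\infty$ so slowly that the sets $V_N=U_{k_N}^4(F_N)$ still satisfy $|V_N|/|F_N|\to1$.

For each $i$, delete the edges of type $i$ that have an endpoint in the finite set
\begin{equation*}
\{s_1,\dots,s_i\}\cup\bigcup_{N:\,k_N<i}V_N.
\end{equation*}
Distances now refer to the remaining graph, and $U(g)$ is the closed ball of radius $1$ around $g$. This graph has three properties.
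\begin{enumerate}
\item[(a)] It is locally finite, because the edges at $s_j$ have type less than $j$.
\item[(b)] For each $k$, all but finitely many $g$ have $|U(g)|\geq k$. Indeed, $s_1g,\dots,s_kg$ are distinct, and only finitely many edges of each type were deleted.
\item[(c)] Every point within distance $4$ of $F_N$ lies in $V_N$. Indeed, the edges at points of $V_N$ have type at most $k_N$, so by induction a path of length $r\leq4$ from $F_N$ ends in $U_{k_N}^r(F_N)$.
\end{enumerate}

Take a maximal set of \emph{centers} $c$ whose balls $U(c)$ are pairwise disjoint. By maximality, every point is within distance $2$ of a center. Assign each point to a nearest center, breaking ties arbitrarily, and let the cell of $c$ consist of the points assigned to $c$. This cell contains $U(c)$ and lies in the ball of radius $2$ around $c$.

By (a) the cells are finite. By (c) we have $F_N\subseteq F_N^*\subseteq V_N$, which gives the first limit. By (b), the number $m_k$ of cells with fewer than $k$ points is finite for each $k$. As $n_N\leq m_k+|F_N^*|/k$ and $|F_N^*|\to\infty$, the second limit follows.
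\end{proof}

Fix such a partition, and write $C_g$ for the cell containing $g$. Fix also the data of Proposition \ref{Tech}. For $z\in D^S$ and $g\in S$, collect all the test functions into one vector
\begin{equation*}
u_z(g)=\big(p_l(z_{s_1g},\dots,z_{s_lg})\big)_{l\in\mathbb{N}}
\end{equation*}
of the real Hilbert space $\ell^2$. Since $|p_l|\leq2^{-l}$, we have $\|u_z(g)\|\leq1$, and $u_z(g)$ depends continuously on $z$. We measure the boundary of a finite set $K\subseteq S$ by
\begin{equation*}
\beta(K)=\sum_{i=1}^\infty2^{-i}|s_iK\Delta K|.
\end{equation*}
Right cancellation gives $|Kc|=|K|$ and $\beta(Kc)=\beta(K)$ for every $c\in S$. Dominated convergence gives $\beta(F_N)/|F_N|\to0$.

The next lemma is the heart of the proof.

\begin{lemma}\label{Min}
Let $W$ be a finite union of cells. There is $z\in D^S$ such that, whenever $E\subseteq W$ is a union of $n\geq1$ cells and $K\subseteq S$ is finite and nonempty,
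\begin{equation}\label{MinEq}
\left\|\frac{1}{|E|}\sum_{g\in E}u_z(g)\right\|^2\leq\frac{4\beta(K)}{|K|}+\frac{2|K|\,n}{|E|}+3\sum_{a\in K}\frac{|aE\Delta E|}{|E|}.
\end{equation}
\end{lemma}

\begin{proof}
For $w:S\to\ell^2$ put
\begin{equation*}
Q(w)=\sum_{\text{cells }C\subseteq W}\frac{1}{|C|}\left\|\sum_{g\in C}w(g)\right\|^2.
\end{equation*}
If $w$ and $w'$ take values in the unit ball, then factoring each difference of squares gives
\begin{equation}\label{Lip}
|Q(w)-Q(w')|\leq2\sum_{g\in S}\|w(g)-w'(g)\|.
\end{equation}
Let $z$ minimize the continuous function $z\mapsto Q(u_z)$ on the compact space $D^S$. For $g\in W$, let $v(g)$ be the average of $u_z$ over $C_g$, and put $v(g)=0$ for $g\notin W$.

\medskip
\noindent\emph{Step 1: overwriting $z$ on a finite set.}
Let $K\subseteq S$ be finite and let $y\in D^S$. Define
\begin{equation*}
z'=\begin{cases}y&\text{on }K,\\ z&\text{off }K,\end{cases}
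\qquad\qquad
w=\begin{cases}u_y&\text{on }K,\\ u_z&\text{off }K.\end{cases}
\end{equation*}
The $l$-th coordinates of $u_{z'}(g)$ and $w(g)$ differ by at most $2^{1-l}$, and they agree unless $g\in s_i^{-1}K\Delta K$ for some $i\leq l$. Hence, by \eqref{Inv},
\begin{equation*}
\sum_{g\in S}\|u_{z'}(g)-w(g)\|\leq\sum_{l=1}^\infty2^{1-l}\sum_{i\leq l}|s_iK\Delta K|=4\beta(K).
\end{equation*}
Minimality and \eqref{Lip} now give $Q(u_z)\leq Q(u_{z'})\leq Q(w)+8\beta(K)$. On the other hand, $w-u_z$ vanishes off $K$ and has norm at most $2$ on $K$. Expanding the squares, we get
\begin{equation*}
Q(w)-Q(u_z)\leq2\sum_{g\in K}\langle v(g),u_y(g)-u_z(g)\rangle+\sum_{C}\frac{4|C\cap K|^2}{|C|},
\end{equation*}
and the last sum is at most $4|K|\sum_{g\in K}1/|C_g|$. Combining the two estimates,
\begin{equation*}
\sum_{g\in K}\left(\langle v(g),u_z(g)\rangle-\frac{2|K|}{|C_g|}\right)\leq4\beta(K)+\sum_{g\in K}\langle v(g),u_y(g)\rangle.
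\end{equation*}
Take $y=(f(T_sx))_{s\in S}$ and integrate over $x\in X$. Since $T_{s_ig}=T_{s_i}T_g$ and $T_g$ preserves $\mu$, every coordinate of $u_y(g)$ has integral zero by \eqref{MeanZero}. As $v$ does not depend on $x$, the last sum disappears. Thus, for every finite $K\subseteq S$,
\begin{equation}\label{Local}
\sum_{g\in K}\left(\langle v(g),u_z(g)\rangle-\frac{2|K|}{|C_g|}\right)\leq4\beta(K).
\end{equation}

\medskip
\noindent\emph{Step 2: averaging over translates.}
Fix $K$ and $E$ as in the statement. Write
\begin{equation*}
q(g)=\langle v(g),u_z(g)\rangle-\frac{2|K|}{|C_g|}\qquad(g\in S),
\end{equation*}
so that $|q|\leq3|K|$. Apply \eqref{Local} to $Kc$ and sum over $c\in E$. This gives
\begin{equation}\label{Avg}
4\beta(K)|E|\geq\sum_{a\in K}\sum_{g\in aE}q(g)\geq|K|\sum_{g\in E}q(g)-3|K|\sum_{a\in K}|aE\Delta E|.
\end{equation}
On each of the $n$ cells of $E$, the function $v$ is constant and equal to the average of $u_z$. So, by the Cauchy--Schwarz inequality,
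\begin{equation*}
\sum_{g\in E}q(g)=\sum_{g\in E}\|v(g)\|^2-2|K|\,n\geq\frac{1}{|E|}\left\|\sum_{g\in E}u_z(g)\right\|^2-2|K|\,n.
\end{equation*}
Substituting this in \eqref{Avg} and dividing by $|K||E|$ proves \eqref{MinEq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Tech}]
Let $\varepsilon_N$ be the infimum over $K$ of the right side of \eqref{MinEq}, taken with $E=F_N^*$ and $n=n_N$. By Lemma \ref{Cells}, $(F_N^*)$ is a F{\o}lner sequence and $n_N/|F_N^*|\to0$. Hence $\limsup_N\varepsilon_N\leq4\beta(K)/|K|$ for every $K$. Taking $K=F_M$ and letting $M\to\infty$, we find that $\varepsilon_N\to0$.

Consider the closed sets
\begin{equation*}
Z_N=\left\{z\in D^S;\ \left\|\frac{1}{|F_N^*|}\sum_{g\in F_N^*}u_z(g)\right\|^2\leq\varepsilon_N\right\}.
\end{equation*}
Lemma \ref{Min} with $W=F_1^*\cup\dots\cup F_M^*$ shows that $Z_1\cap\dots\cap Z_M\neq\varnothing$ for every $M$. By compactness, some $z$ lies in all the $Z_N$. Since $\|u_z(g)\|\leq1$, the averages of $u_z$ over $F_N$ and over $F_N^*$ differ by at most $2|F_N^*\setminus F_N|/|F_N^*|$ in norm. The proposition therefore holds with
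\begin{equation*}
\delta_N=\sqrt{\varepsilon_N}+\frac{2|F_N^*\setminus F_N|}{|F_N^*|},
\end{equation*}
which tends to $0$ and does not involve $D$, the m.p.s., $f$ or the functions $p_l$.
\end{proof}

\begin{remark}
The proof also gives a rate of convergence that is independent of the system. For $D=\{0,1\}$, take the dense families in the proof of Theorem \ref{Main} to be the rational-valued functions, and fix their indices once and for all. Then the error at stage $N$ in Corollary \ref{Sets} is at most $\delta_N$ times a constant that depends on $h_1,\dots,h_k$ and $\omega$, but not on the m.p.s. or on $B$. For $S=\mathbb{N}$ and $F_N=\{1,\dots,N\}$, such a rate was obtained, in computable form, by Avigad \cite{Av}.
\end{remark}

\end{document}
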